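# Optimal error probabilities in quantum hypothesis testing with robust quantum control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit driven by open-loop pulses can decide whether a magnetic field is present. Numerical pulse optimization lowers the error of this test under noise and tolerates an uncertain field strength, but it does not show how small the error can be. We answer this question by bounds that hold for all pulses and all durations. Let $\gamma$ be the noise rate. For a field known only to lie in a fixed window, the optimal error as $\gamma\to0$ is $\Theta(\gamma)$ under dephasing about any axis and $\Theta(\gamma\log(1/\gamma))$ under spontaneous emission. For a known field it is $\Theta(\gamma)$ in both cases. We obtain the exact optimum for parallel and transverse dephasing and the sharp weak-noise constant for emission. For parallel dephasing and windows of width at most $\gamma/4$, we solve the worst-case problem exactly. For transverse dephasing, an explicit pulse has a window-averaged error more than four times below the values previously reported for a perfect signal.

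## 1. Introduction

Quantum hypothesis testing decides between competing descriptions of a quantum system [1]. When the hypotheses are two Hamiltonians, control fields applied during the evolution affect the error probability.

Basilewitsch, Yuan and Koch [2] optimized such fields numerically for a noisy qubit. Xu, Wang, Yuan and Wang [3] added an uncertain signal strength. Using gradient ascent pulse engineering (GRAPE), they found that pulses trained on a tolerance window give a lower average error than pulses trained on the nominal signal. Later work has studied control-assisted testing experimentally [4] and improved the small-signal response of a decohering qubit [5, 6]. General limits are known for two specified dynamics when ancillas and intermediate measurements are allowed [7–9]. Time-optimal selective pulses are known for two spins without relaxation [10].

These results do not determine the optimal error in the setting of [3]. In particular, they leave open whether tolerating a window of signals has an unavoidable cost. Our main result, Theorem 4, shows that the cost is a constant factor under dephasing and a logarithmically divergent factor under spontaneous emission.

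We use three earlier ideas. The bound and pulse geometry for parallel dephasing with a perfect signal adapt the relaxation-optimized pulse element (ROPE) of Khaneja, Reiss, Luy and Glaser [11], developed for two coupled spins. Prescribing a pulse through its excitation profile is the idea of inverse-scattering pulse design [12]. The upper bound for emission uses standard polynomial pulse synthesis [13].

Section 2 defines the problem and Section 3 collects the tools. Section 4 treats a perfect and then an imperfect signal, and Section 5 concludes. The longer proofs are in the appendices.

## 2. Preliminaries

We use the model of [3]. The hypotheses $H_0=0$ and $H_1=B\sigma_z$ have equal priors, and the same control $u_x(t)\sigma_x+u_y(t)\sigma_y$ acts under both. There are no ancillas or intermediate measurements.

No amplitude bound is imposed. Instantaneous rotations and $\sigma_z$ controls are therefore limits of admissible controls, and we use them freely. In particular, any pure initial state is available.

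The Bloch vector obeys

$$\dot r=2(B\hat z+u)\times r+\mathcal N(r),\tag{1}$$

with $B=0$ under $H_0$. The noise term is

$$\mathcal N(r)=-\gamma\,[r-(n\cdot r)n]\qquad\text{or}\qquad \mathcal N(r)=-\tfrac\gamma2r^\perp+\gamma(1-r_z)\hat z,\tag{2}$$

where $r^\perp=(r_x,r_y,0)$. The first form is dephasing about a unit vector $n$ at angle $\theta\in[0,\pi/2]$ from $\hat z$. It is *parallel* for $\theta=0$ and *transverse* for $n=\hat x$. The second form is spontaneous emission into $|0\rangle$.

Write $s=(r_1+r_0)/2$ and $d=(r_1-r_0)/2$. At the final time $T$, the Helstrom measurement and a fixed measurement along a unit vector $e$ have errors

$$P_e^H=\tfrac12(1-|d|),\qquad P_e=\tfrac12(1-e\cdot d).$$

Let $W=[B_-,B_+]$ with $0<B_-<B_+$, and let $\langle\cdot\rangle$ be the uniform average over $W$. Define

$$P^*(B)=\inf_{u,T}P_e^H,\qquad P^{\rm av}=\inf_{u,T}\langle P_e^H\rangle,\qquad P^{\rm wc}=\inf_{u,T,e}\ \max_{B\in W}P_e .$$

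The objective of [3] is $\langle P_e^H\rangle$, in which the measurement may depend on the true $B$. The worst-case criterion requires one measurement for the whole window. Hence $\langle P^*\rangle\le P^{\rm av}\le P^{\rm wc}$ and $P^*(B_-)\le P^{\rm wc}$.

## 3. Method

*Control-independent identities.* Let $\mathcal N_0$ be the linear part of $\mathcal N$. Equation (1) gives

$$\tfrac12\tfrac{d}{dt}|s|^2=-B\hat z\cdot(s\times d)+s\cdot\mathcal N(s),\qquad \tfrac12\tfrac{d}{dt}|d|^2=B\hat z\cdot(s\times d)+d\cdot\mathcal N_0(d).\tag{3}$$

Under emission, $\frac d{dt}(1-|r|^2)=\gamma[(1-r_z)^2-(1-|r|^2)]$. For a pure initial state this integrates to

$$1-|r(T)|^2=\gamma\int_0^Te^{-\gamma(T-t)}(1-r_z)^2\,dt.\tag{4}$$

*Sensitivity to the signal.* Under dephasing, the propagator $\Phi_B$ of (1) is a linear contraction. Fix a design field $b$, let $r(t)$ be its trajectory, and put $\lambda(t)=\Phi_b(T,t)^{\mathsf T}e$. For $B=b+\epsilon$ and $V=2\epsilon\,\hat z\times$, two applications of Duhamel's formula give

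$$\Phi_B=\Phi_b+\int\Phi_bV\Phi_b+\iint\Phi_bV\Phi_BV\Phi_b .$$

Consequently

$$\Big|e\cdot d_B-e\cdot d_b-\epsilon\int\lambda\cdot(\hat z\times r)\,dt\Big|\le2\epsilon^2\iint_{t<t'}|\lambda^\perp(t')|\,|r^\perp(t)|\,dt\,dt'\le\epsilon^2T^2.\tag{5}$$

## 4. Results

### 4.1 Environmental noise

*Example 1: Dephasing dynamics.* We begin with the parallel case.

**Theorem 1.** *For parallel dephasing, $P^*(B)=(1-\eta)/2$, where $\eta=(\Sigma-\gamma)/B$ and $\Sigma=\sqrt{B^2+\gamma^2}$.*

*Proof.* We have $B(1-\eta^2)=2\gamma\eta$ and $|\hat z\cdot(s\times d)|\le|s^\perp||d^\perp|$. By (3),

$$\tfrac12\tfrac d{dt}\big(\eta^2|s|^2+|d|^2\big)\le-\gamma\big(\eta|s^\perp|-|d^\perp|\big)^2\le0 .$$

Hence $|d|\le\eta$. This is the ROPE bound [11], and it remains to attain it with one control common to both hypotheses.

Work in the rotating frame where the two states precess at rates $\pm B$. Let $f(t)=e^{-\Sigma|t|}/\sqrt2$, and drive at the integrable Rabi rate

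$$\Omega(t)=\frac{2\Sigma f}{\sqrt{1-2f^2}},\qquad\text{about }\hat y\text{ for }t<0\text{ and about }\hat x\text{ for }t>0.\tag{6}$$

With $\boldsymbol\Omega$ the corresponding rotation vector, the equations of motion are

$$\dot s=B\hat z\times d+\boldsymbol\Omega\times s-\gamma s^\perp,\qquad \dot d=B\hat z\times s+\boldsymbol\Omega\times d-\gamma d^\perp .$$

Using $B\eta=\Sigma-\gamma$ and $B/\eta=\Sigma+\gamma$, substitution verifies the solution

$$\begin{aligned}s&=(f,0,\sqrt{1-2f^2}),&d&=(0,\eta f,0)&&(t<0),\\ s&=(f,0,0),&d&=\eta\,(0,f,\sqrt{1-2f^2})&&(t>0).\end{aligned}\tag{7}$$

It runs from $(s,d)=(\hat z,0)$ to $(0,\eta\hat z)$. Truncations of the pulse approach this limit. ∎

For a tilted axis, the optimum reduces to a quadrature. For $\chi\in[0,\pi/2]$, real $\psi$ and $|\kappa|\le1$, define

$$\begin{aligned}v&=2B\cos(\chi-\theta)-\gamma\sin^2\chi\cos\psi\sin\Delta,\\ c_\kappa&=1-\tfrac12\sin^2\chi\,(1+\cos\psi\cos\Delta+\kappa\sin\psi\sin\Delta).\end{aligned}$$

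Let $m_\kappa(\Delta)$ be the infimum of $\gamma c_\kappa/v$ over those $(\chi,\psi)$ with $v>0$. With $h$ the binary entropy in nats, set

$$D_\theta=\sup_{|\kappa|\le1}\tfrac12\exp\Big[h\big(\tfrac{1+\kappa}2\big)-\int_0^\pi m_\kappa(\Delta)\,d\Delta\Big].$$

**Theorem 2.** *For $\theta>0$, we have $D_\theta\le1-2P^*\le\max(D_\theta,\frac12)$. For transverse dephasing, $1-2P^*=\max(D_{\pi/2},\frac12)$. Moreover,*

$$\log D_\theta\le-(\pi-2)A+\tfrac12\pi^2A^2,\qquad A=\frac{\gamma}{4B+2\gamma}.\tag{8}$$

The proof is in Appendix A.

For transverse dephasing with $\gamma<2B$, a simple pulse is asymptotically optimal. Start in $|+\rangle$ and apply $-\frac B2\sigma_z$ throughout. After a time $t_1$, rotate by $-\pi/2$ about $\hat z$. After a further time $t_1$, measure $\sigma_x$.

In the first stage $s=\sigma\hat x$ and $d=\delta\hat y$, where

$$\frac d{dt}\binom\sigma\delta=M\binom\sigma\delta,\qquad M=\begin{pmatrix}0&-B\\B&-\gamma\end{pmatrix}.$$

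In the second stage $d$ lies on the noise axis, and the generator is $XM^{\mathsf T}X$, with $X$ the coordinate swap. The final signal is therefore $2\sigma(t_1)\delta(t_1)$. Solving this damped oscillator and optimizing $t_1$ gives

$$e\cdot d=\exp\Big[\operatorname{arsinh}\frac\gamma{2B}-\gamma t_1\Big],\qquad t_1=\frac{\arccos(\gamma^2/4B^2)}{\sqrt{4B^2-\gamma^2}}.\tag{9}$$

Together, (8) and (9) show that $P^*\sim\frac{\pi-2}{8}\,\gamma/B$ as $\gamma\to0$.

*Example 2: Spontaneous emission.* The numerical pulses of [2, 3] keep both states near the ground state for most of the evolution. The next result gives the smallest possible loss to leading order.

**Theorem 3.** *Under spontaneous emission, as $\gamma\to0$,*

$$P^*(B)\sim\tfrac38\big[\sqrt3-\log(2+\sqrt3)\big]\frac\gamma B\approx0.156\,\frac\gamma B.$$

*Proof.* For $0<\delta<1$, let $G(\delta)$ be the minimum of $(1-z)^2/x$ over $x>0$ and $x^2+z^2\le1-\delta^2$. The minimizer satisfies $x^2=z(1-z)/2$ and $\delta^2=(1-z)(2+z)/2$. Hence

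$$J:=\int_0^1G\,d\delta=\int_0^1\frac{(1-z)(1+2z)}{2\sqrt{z(2+z)}}\,dz=\tfrac32\big[\sqrt3-\log(2+\sqrt3)\big].$$

For the lower bound, it suffices to consider controls with $P_e^H=O(\gamma)$. Put $\delta=|d|$. Equation (3) gives $\dot\delta\le B|s^\perp|$, and $|s|^2\le1-\delta^2$. Thus $(1-s_z)^2\ge G(\delta)\dot\delta/B$.

Averaging (4) over the two hypotheses gives

$$4P_e^H\ge1-|s(T)|^2-|d(T)|^2\ge\gamma\int_0^Te^{-\gamma(T-t)}(1-s_z)^2dt.$$

Fix $\varepsilon>0$, and let $t_\varepsilon$ be the last time at which $\delta=\varepsilon$. After that time $(1-s_z)^2\ge\varepsilon^4/4$, so the last display forces $\gamma(T-t_\varepsilon)\to0$. Therefore

$$4P_e^H\ge(1-o(1))\frac\gamma B\int_\varepsilon^{1-\varepsilon}G\,d\delta .$$

For the upper bound, first set $\gamma=0$ and use the rotating frame of Theorem 1. Rotations about $\hat y$ can keep $d=\delta\hat y$ and $s=(x,0,z)$ at the minimizer above, so that $\dot\delta=Bx$. For $\delta$ within $\varepsilon$ of $0$ or $1$, use $z=0$ instead. This control reaches $\delta=1$ in finite time.

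Now restore the noise. A pure state at height $z$ has $r\cdot\mathcal N(r)=-\frac\gamma2(1-z)^2$. First-order perturbation theory then gives

$$1-e\cdot d=\frac\gamma2\int(1-z)^2dt+O(\gamma^2).$$

The integral tends to $J/B$ as $\varepsilon\to0$. Both bounds therefore give $P^*\sim\gamma J/(4B)$. ∎

### 4.2 Imperfect signal

With a perfect signal, the optimal error is of order $\gamma$ for each of these noises. A window of signals separates them.

**Theorem 4.**

*(a) There are absolute constants $c,C>0$ such that, for dephasing about any axis and $\gamma\le B_-$,*

$$c\frac\gamma{B_+}\le P^{\rm av}\le P^{\rm wc},\qquad c\frac\gamma{B_-}\le P^{\rm wc}\le C\frac\gamma{B_-}.$$

*One control and one measurement achieve the upper bound for all $B_-\le|B|\le B_+$. For parallel dephasing they achieve it for all $|B|\ge B_-$.*

*(b) For spontaneous emission and every window $W$, there are $c_W,C_W>0$ such that, for all sufficiently small $\gamma$,*

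$$c_W\,\gamma\log\frac1\gamma\le P^{\rm av}\le P^{\rm wc}\le C_W\,\gamma\log\frac1\gamma .$$

*Proof.* The lower bounds in (a) follow from Theorems 1 and 2, using (8) with $A\le1/6$. The upper bound in (a) is proved in Appendix B, and the lower bound in (b) in Appendix C.

For the upper bound in (b), we use the following synthesis theorem [13]. Let $p$ be a polynomial of degree $N$ with $|p|\le1$ on the unit circle. Then there are $N+1$ rotations, separated by free periods of length $t_0$, whose noiseless propagator satisfies $|\langle0|U|0\rangle|=|p(e^{2iBt_0})|$.

Take $p(\zeta)=[(1+\zeta)/2]^N$ and $t_0=\pi/(2B_+)$. The survival amplitude has modulus $1$ at $B=0$ and at most $\cos^N(\pi B_-/2B_+)$ on $W$. Noise moves each Bloch vector by at most $2\gamma Nt_0$. Choosing $N$ proportional to $\log(1/\gamma)$ proves the bound. ∎

In the examples of [3], the nominal pulse was fragile for transverse dephasing and fairly robust for emission. At weak noise the unavoidable costs are ranked the other way. The ratio of robust to perfect-signal error stays bounded under dephasing and diverges under emission, however narrow the fixed window is.

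For parallel dephasing, narrow windows can be solved exactly at every noise rate.

**Theorem 5.** *For parallel dephasing with $B_+-B_-\le\gamma/4$,*

$$P^{\rm wc}=P^*(B_-)=\frac12\Big(1-\frac{\sqrt{B_-^2+\gamma^2}-\gamma}{B_-}\Big).$$

*The pulse (6) designed for $B_-$, followed by a $\sigma_z$ measurement, approaches this value.*

*Proof.* Take (6) for a design field $b$. Along (7), put $r_\pm=s\pm d$ and $\lambda_\pm=\eta s\pm d/\eta$. Substitution shows that

$$\dot\lambda_\pm=(\pm b\hat z+\boldsymbol\Omega)\times\lambda_\pm+\gamma\lambda_\pm^\perp,\qquad \lambda_\pm(\infty)=\pm\hat z.$$

Thus $\lambda_+$ is the adjoint vector in (5). We have $r_+^\perp=(f,\eta f,0)$ and $\lambda_+^\perp=(\eta f,f,0)$. Also

$$\int f^2=\frac1{2\Sigma},\qquad\int f=\frac{\sqrt2}\Sigma,\qquad1-\eta^2=\frac{2\gamma\eta}b,\qquad1+\eta^2=\frac{2\Sigma\eta}b .$$

Inserting these into (5) gives

$$\hat z\cdot d_{b+\epsilon}\ge\eta+\frac\eta{b\Sigma}\,(\gamma\epsilon-4\epsilon^2).$$

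With $b=B_-$ and $0\le\epsilon\le\gamma/4$, the right side is at least $\eta$. Theorem 1 at $B_-$ gives the matching lower bound on the error. ∎

We now compare with [3], where $T=10$ and $W=[0.9,1.1]$. On a window $[b-\epsilon_0,b+\epsilon_0]$, the linear term in (5) averages to zero.

For transverse dephasing, the pulse (9) therefore has an average error at most $\epsilon_0^2(2t_1)^2/6$ above its nominal error. It can be padded to $T=10$ by first locking $|+\rangle$ with a strong $\sigma_x$ drive.

For parallel dephasing, keep (6) on $[-\tau,\tau]$ with $\tau=T/2$, and put $a=f(\tau)$. Start from $s(-\tau)$ and read out along $d(\tau)/\eta$. Normalizing these two vectors only increases a positive signal.

The two vectors differ from $r_\pm(-\tau)$ and $\pm\lambda_\pm(\tau)$ by vectors of length $\eta a$. Expanding the nominal signal in these differences gives two terms $-\eta a^2$ and a cross term of size at most $\eta^2a^2$. In (5), each of $|r^\perp|$ and $|\lambda^\perp|$ grows by at most $\eta a$. Hence

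$$\langle P_e\rangle\le\frac12\Big[1-\eta+3\eta a^2+\frac{\epsilon_0^2}3\Big(\frac{\sqrt{2(1+\eta^2)}}\Sigma+T\eta a\Big)^2\Big].$$

The last two columns below evaluate these closed formulas. No simulation is involved.

| Dephasing | $\gamma$ | GRAPE, perfect signal [3] | Optimum $P^*(1)$ | Our $\langle P_e\rangle$ on $[0.9,1.1]$, $T=10$ |
|---|---|---|---|---|
| parallel | 0.05 | 0.031 | 0.0244 | $\le0.0311$ |
| parallel | 0.1 | about 0.06 | 0.0475 | $\le0.0539$ |
| parallel | 0.3 | 0.152 | 0.1280 | $\le0.1330$ |
| transverse | 0.05 | 0.065 | 0.0065 to 0.0071 | $\le0.0112$ |
| transverse | 0.3 | 0.197 | 0.026 to 0.041 | $\le0.0451$ |

The last column uses a fixed measurement and an uncertain signal, whereas the GRAPE column uses the Helstrom measurement and a known signal. Our pulses do use fast rotations, which a fixed time grid only approximates.

Since $\eta$ is concave in $B$, the parallel entries $P^*(1)$ are also lower bounds on $P^{\rm av}$. At $\gamma=0.3$, for example, our pulse is within 4% of the global robust optimum.

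## 5. Conclusions and outlook

We have determined the order of the optimal robust error for every noise model of [3]. It is $\gamma$ under dephasing and $\gamma\log(1/\gamma)$ under spontaneous emission. We have also obtained exact or asymptotically sharp optima for a perfect signal, and an exact worst-case solution for narrow windows under parallel dephasing.

The constants in Theorem 4 are not sharp. Our emission results are asymptotic and give no numerical improvement at a specified $\gamma$. The lower bounds remain valid for bounded control amplitudes, but attainability under a fixed amplitude bound is not addressed.

## Appendix A. Proof of Theorem 2

Let $\rho_j=|r_j|$ and $e_j=r_j/\rho_j$. Let $\Delta$ be the angle between $e_0$ and $e_1$, and let $\nu$ be the unit vector along $e_0\times e_1$. Write

$$n\cdot e_j=\sin\chi\cos\alpha_j,\qquad\alpha_1-\alpha_0=\Delta,\qquad\psi=\alpha_0+\alpha_1 .$$

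From (1), $\frac d{dt}\log\rho_j=-\gamma[1-(n\cdot e_j)^2]$ and

$$\tfrac d{dt}\cos\Delta=-2B\sin\Delta\ \hat z\cdot\nu+\gamma\sin^2\chi\cos\psi\sin^2\Delta .$$

The triangle inequality on the sphere gives $\hat z\cdot\nu\le\cos(\chi-\theta)$. With $L_\kappa=\frac{1+\kappa}2\log\rho_0+\frac{1-\kappa}2\log\rho_1$, we obtain

$$\dot\Delta\le v,\qquad\dot L_\kappa=-\gamma c_\kappa .$$

A common rotation can set $\chi$ and $\psi$ arbitrarily while making $\dot\Delta=v$.

Since $c_\kappa\ge0$, every control satisfies

$$L_\kappa(T)\le-\int_0^{\Delta(T)}m_\kappa\,d\Delta.\tag{10}$$

We also use the Gibbs variational identity

$$\log(\rho_0+\rho_1)=\max_\kappa\big[h(\tfrac{1+\kappa}2)+L_\kappa\big].\tag{11}$$

*Upper bound.* The closure of the set of reachable pairs is compact and invariant under further control. Choose a pair in it that maximizes $|d|$.

Suppose $s\times d\ne0$. Rotate the pair so that $d\parallel n$ and $\hat z\cdot(s\times d)>0$, which is possible because $\theta>0$. By (3), $|d|$ then increases, a contradiction. So the maximizing vectors are collinear.

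If they point the same way, or one vanishes, then $|d|\le1/2$. Otherwise $\Delta\to\pi$ along an approximating sequence, and (10) and (11) give $|d|\le D_\theta$.

*Attainability.* The function $m_\kappa$ is upper semicontinuous. It is also bounded, as the choice $(\chi,\psi)=(\theta,\pi)$ shows. It is therefore a decreasing limit of continuous strict majorants.

By compactness, for each such majorant there is a choice of $(\chi,\psi)$, piecewise constant in $\Delta$, for which $v$ is bounded below by a positive constant and $\gamma c_\kappa/v$ lies below the majorant. After an arbitrarily short free precession to separate the states, frequent rotations implement this choice and bring $\Delta$ arbitrarily close to $\pi$. Equation (10) is then arbitrarily close to equality, and (11) gives $1-2P^*\ge D_\theta$.

For transverse dephasing, free evolution from $n$ leaves $r_0=n$ and sends $r_1$ to $0$. So the value $1/2$ is approached as well.

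*Proof of (8).* We have $c_\kappa\ge\frac12(1-|\cos\Delta|-|\kappa|)$, $v\le2B+\gamma$ and $h(\frac{1+\kappa}2)\le\log2-\kappa^2/2$. Thus

$$\log D_\theta\le\max_\kappa\big[-(\pi-2)A+\pi A|\kappa|-\kappa^2/2\big],$$

which gives (8). ∎

## Appendix B. Robust control under dephasing

Put $\omega=2B$. We first construct a pulse that inverts the null state exactly and has an exact stop band.

**Lemma 1.** *There are $\Lambda>0$ and a real function $q$ with $\int(1+|t|)^4|q|\,dt<\infty$ such that the noiseless Hamiltonian $\frac\omega2\sigma_z+q(t)\sigma_x$ has transition probability $1$ at $\omega=0$ and $0$ for all $|\omega|\ge\Lambda$.*

*Proof.* Let $\mathcal X$ be the real space $L^1$ with the submultiplicative weight $(1+|t|)^4$, and write $\hat p(\omega)=\int p\,e^{i\omega t}dt$. In the interaction picture, the amplitude $\beta=iU_{12}$ has the Dyson series

$$\beta(\omega)=\sum_{k\ \rm odd}(-1)^{(k-1)/2}\int_{t_1>\dots>t_k}q(t_1)\cdots q(t_k)\,e^{i\omega(t_1-t_2+\dots+t_k)}\,dt_1\cdots dt_k .$$

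The $k$th term is the Fourier transform of an element of $\mathcal X$ of norm at most $\|q\|^k/k!$. Hence $\beta=\widehat{\mathcal B(q)}$ for an analytic map $\mathcal B:\mathcal X\to\mathcal X$, whose second derivative is bounded on bounded sets.

Fix a bounded, compactly supported real $g$ with $\int g=\pi/2$. Let $U^<$ and $U^>$ be its propagators before and after time $t$. The derivative of $\beta$ at $g$ in the direction $p$ is

$$\hat p(\omega)+\int p(t)\big[e^{i\omega t}(U^>_{11}U^<_{22}-1)+e^{-i\omega t}U^>_{12}U^<_{12}\big]dt.\tag{12}$$

By the same Dyson estimate, the two coefficient functions in (12) are Fourier transforms of elements of $\mathcal X$. These elements depend continuously on $t$ and are constant for $t$ on either side of the support of $g$. They therefore form a compact set $\mathcal K$.

Choose a smooth, real, even function $\varphi$ with $\varphi(0)=1$ and $\varphi=0$ outside $(-1,1)$. Let $M_\Lambda$ be the Fourier multiplier $1-\varphi(\omega/\Lambda)$. This operator is the identity minus an approximate identity. It is uniformly bounded on $\mathcal X$ for $\Lambda\ge1$, commutes with translations, and tends strongly to zero as $\Lambda\to\infty$.

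The convergence is uniform on $\mathcal K$, so (12) gives

$$\|M_\Lambda(D\mathcal B(g)-I)\|\le2\sup_{k\in\mathcal K}\|M_\Lambda k\|\to0 .$$

Also $M_\Lambda\mathcal B(g)\to0$. For large $\Lambda$, the map

$$p\mapsto-M_\Lambda\big(\mathcal B(g+p)-p\big)$$

is therefore a contraction of a small ball of $\mathcal X$ into itself. Let $p$ be its fixed point and put $q=g+p$.

For $|\omega|\ge\Lambda$, the fixed-point equation reads $\hat p=-\beta+\hat p$, so $\beta=0$. At $\omega=0$ it gives $\hat p(0)=0$. Thus $\int q=\pi/2$, and the resonant propagator is $e^{-i\pi\sigma_x/2}$. ∎

Rescale time so that $2B_-=\Lambda$. It suffices to prove an error $O(\gamma)$ in these units.

Let $\bar r(t)$ be the noiseless trajectory starting at $\hat z$. It ends at $-\hat z$ for $B=0$ and at $\hat z$ for $|B|\ge B_-$. Since $|\bar r^\perp|$ changes at rate at most $2|q|$ and vanishes at both ends,

$$|\bar r^\perp(t)|\le2\|q\|\,(1+|t|)^{-4},\tag{13}$$

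uniformly in these fields. Truncate the pulse so that the omitted tails change the state by at most $\gamma$.

*Parallel dephasing.* By Duhamel's formula and contractivity, noise changes the final vector by at most $\gamma\int|\bar r^\perp|\,dt=O(\gamma)$. A $\sigma_z$ measurement therefore has error $O(\gamma)$.

*General axis.* For $0\le\alpha\le\pi/4$, there are two control frames in which the noise and signal axes are, respectively,

$$(\pm\sin\alpha,0,\cos\alpha)\qquad\text{and}\qquad(\mp\sin(\theta-\alpha),0,\cos(\theta-\alpha)).$$

Alternate rapidly between them. On a finite interval and uniformly for $|B|\le B_+$, the evolution converges to that of the averaged generator. This has signal $B\cos(\theta-\alpha)\hat z$ and damping matrix $\gamma\operatorname{diag}(\cos^2\alpha,1,\sin^2\alpha)$.

Run the pulse in the effective time $dt=\cos(\theta-\alpha)\,dt_{\rm lab}$. The noiseless evolution is then exactly that of Lemma 1. Since $\cos(\theta-\alpha)\ge\sin\alpha$, noise changes the final vector by at most

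$$\gamma\int\frac{|\bar r^\perp|+\sin^2\alpha}{\sin\alpha}\,dt .$$

Choose $\sin\alpha=\frac12(1+|t|)^{-2}$. By (13), the bound is $O(\gamma)$, with a constant independent of $\theta$ and $B_+$. ∎

## Appendix C. The logarithmic bound under spontaneous emission

Put $I=[\omega_-,\omega_+]=[2B_-,2B_+]$. Constants $c,C>0$ depend only on $I$ and may change from line to line.

Place the measurement at time $0$. Extend the protocol to all negative times by letting the qubit rest in $|0\rangle$ before an instantaneous preparation pulse. With $\Pi=|1\rangle\langle1|$ and $H_c$ the control Hamiltonian, the noiseless equation is, up to a global phase,

$$\dot\psi=(-iH_c+i\omega\Pi)\psi.\tag{14}$$

**Lemma 2.** *Let $\phi_0,\phi_1$ be orthonormal. For $\omega\in I$, let $p_\omega(t)$ be the excited population at time $-t$ of the solution of (14) that ends in $\phi_1$. Let $p_0(t)$ be the same quantity for the solution with $\omega=0$ that ends in $\phi_0$. Put*

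$$R(t)=\langle p_\omega(t)^2\rangle+p_0(t)^2,\qquad K=\int_0^\tau R\,dt .$$

*For all sufficiently large $\tau$ and every control, $K\ge c\log\tau$.*

*The lemma implies the lower bound in Theorem 4(b).* Let $P(\omega)$ be the Helstrom error and $\bar P$ its average. We may assume $\bar P<1/4$. From $|r_\omega-r_0|=2-4P(\omega)$ we obtain

$$1-|r_0|\le4\bar P,\qquad1-|r_\omega|^2\le8P(\omega),\qquad|r_\omega+r_0|^2\le16P(\omega).$$

Let $\phi_0$ and $\phi_1$ have Bloch vectors $r_0/|r_0|$ and $-r_0/|r_0|$, and take $\tau=\gamma^{-1/2}$.

By (4), the squared excited population of the noisy trajectory has integral at most $CP(\omega)/\gamma$ over $[-\tau,0]$. For the null trajectory the bound is $C\bar P/\gamma$.

Since $|\mathcal N|\le2\gamma$, the noisy and noiseless Bloch vectors differ on this interval by at most $4\sqrt{P(\omega)}+4\bar P+2\gamma\tau$. For the null trajectory the first term is absent. Hence

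$$K\le C\big(\bar P/\gamma+\tau\bar P+\gamma^2\tau^3\big)\le C(1+\bar P/\gamma).$$

Lemma 2 now gives $\bar P\ge c\gamma\log(1/\gamma)$ for small $\gamma$.

*Proof of Lemma 2.* Put $\ell=\log\tau$. We may assume $K\le\ell/2$. We continue (14) to complex frequency and use standard properties of superharmonic functions [14]. The plan is to transfer the smallness of an overlap on $I$ from the horizon $\tau$ to a horizon of order $\ell$, and then compare it with the same overlap at $\omega=0$.

**Step 1: Analytic quantities.** Replace $\omega$ in (14) by $\zeta=\omega+iy$, with $y\ge0$. Then

$$\tfrac d{dt}\|\psi\|^2=-2y\|\Pi\psi\|^2 .$$

A propagator over a time $t$ is thus a contraction, and its determinant has modulus $e^{-yt}$.

Let $\psi_t(\zeta)$ be the state at time $0$ obtained from $|0\rangle$ at time $-t$. Define the entire functions $F_t=\langle\phi_0|\psi_t\rangle$ and $E_t=\langle\phi_1|\psi_t\rangle$. On the real axis, unitarity gives

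$$|F_t(\omega)|^2=p_\omega(t)\quad(\omega\in I),\qquad|F_t(0)|^2=1-p_0(t).$$

The functions

$$S_t=\min(-\log|F_t|,\ \ell),\qquad V_t=-\log\|\psi_t\|$$

are nonnegative and superharmonic in the upper half-plane, and continuous on its closure.

The function $V_t$ is smooth and vanishes on the real axis. There $\partial_yV_t=Q_t(\omega)$, where $Q_t(\omega)$ is the time integral of the excited population along the solution defining $\psi_t(\omega)$.

For $\omega\in I\cup\{0\}$, decompose $|0\rangle$ at time $-t$ along the solution in the lemma. The orthogonal component has norm $\sqrt{p_\omega(t)}$. Hence

$$Q_t(\omega)\le2\int_0^tp_\omega(t')\,dt'+2t\,p_\omega(t).$$

Call $t$ *good* if $R(t)\le2K/t$. Every interval $[t,2t]\subset(0,\tau]$ contains a good time. For good $t$, the Cauchy–Schwarz inequality gives

$$\langle Q_t\rangle\le5\sqrt{Kt},\qquad Q_t(0)\le5\sqrt{Kt}.\tag{15}$$

**Step 2: Shortening the horizon.** For $t\le t'$, both $\psi_t$ and $\psi_{t'}$ are images of vectors of norm at most one under the propagator from $-t$ to $0$. Taking determinants gives

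$$|F_tE_{t'}-F_{t'}E_t|\le e^{-yt}.$$

It follows that $|F_t|\,\|\psi_{t'}\|\le2|F_{t'}|+e^{-yt}$. Therefore

$$S_t\ge S_{t'}-V_{t'}-\log3\qquad\text{whenever }yt\ge\ell.\tag{16}$$

**Step 3: Averaging over the window.** Put $k=\pi/|I|$ and $w(\omega)=\frac k2\sin k(\omega-\omega_-)$. Then $\int_Iw=1$ and $0\le w\le\pi/(2|I|)$ on $I$. Define

$$N[S](y)=\int_IS(\omega+iy)\,w(\omega)\,d\omega .$$

On the half-strip $I\times(y',\infty)$, the function $S_t$ dominates the bounded harmonic function with the same bottom values and zero side values. The first sine coefficient of that harmonic function decays at rate $k$. Thus

$$N[S_t](y)\ge e^{-k(y-y')}N[S_t](y'),\qquad y\ge y'\ge0.\tag{17}$$

Superharmonicity and nonnegativity of $V_t$, with two integrations by parts in $\omega$, give $N[V_t]''\le k^2N[V_t]$. Also $N[V_t](0)=0$ and $N[V_t]'(0)\le\frac\pi2\langle Q_t\rangle$. For good $t$ and $y\le1$, (15) then yields

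$$N[V_t](y)\le\frac\pi2\langle Q_t\rangle\frac{\sinh ky}k\le Cy\sqrt{Kt}.\tag{18}$$

**Step 4: Iteration.** Set $x_0=\tau/(2\ell)$ and $x_j=x_{j-1}^{2/3}$. Stop at the first index $m$ with $x_m<8$. Then $4\le x_m<8$ and $m\le C\log\ell$.

Choose good times $t_j\in[\ell x_j,2\ell x_j]$. They are nonincreasing in $j$. Put $y_0=0$ and $y_j=1/x_j$ for $j\ge1$, and let $n_j=N[S_{t_j}](y_j)$.

Since $t_0\ge\tau/2$ is good,

$$\int_Ie^{-4S_{t_0}}w\,d\omega\le\frac{2\pi K}\tau+\tau^{-4}.$$

Jensen's inequality gives $n_0\ge\ell/5$ for large $\tau$.

For $j\ge1$ we have $y_jt_j\ge\ell$ and $y_j\sqrt{t_{j-1}}\le\sqrt{2\ell}\,x_j^{-1/4}$. Equations (16)–(18) give

$$n_j\ge e^{-k(y_j-y_{j-1})}n_{j-1}-C\sqrt{K\ell}\;x_j^{-1/4}-\log3 .$$

The sum of the $x_j^{-1/4}$ is at most $\sum_{i\ge0}4^{-(3/2)^i/4}<\infty$, and $y_m\le1/4$. Hence

$$n_m\ge c\ell-C\sqrt{K\ell}-C\log\ell.\tag{19}$$

**Step 5: Comparison with the null hypothesis.** Put $t=t_m$, so that $4\ell\le t\le16\ell$. Since $t$ is good and $K\le\ell/2$, we have $p_0(t)\le1/2$. Thus $|F_t(0)|\ge1/\sqrt2$.

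Let $\xi$ be the difference of the solutions at $\zeta=iy$ and $\zeta=0$, both started from $|0\rangle$ at time $-t$. Write $\psi^0$ for the second solution. Along the evolution,

$$\tfrac d{dt'}\|\xi\|^2=-2y\operatorname{Re}\langle\Pi\xi\,|\,\Pi\xi+\Pi\psi^0\rangle\le\tfrac y2\|\Pi\psi^0\|^2 .$$

At $y_*=1/(2+2Q_t(0))$, the final difference has norm at most $1/2$. Therefore $|F_t(iy_*)|>1/5$, and $S_t(iy_*)\le\log5$.

On the other hand, the Poisson inequality in the half-plane $y>y_m$ gives $S_t(\omega+i)\ge c\,n_m$ for $|\omega|\le1$. The minimum principle on the rectangle $|\omega|\le1$, $0\le y\le1$ then gives

$$S_t(\omega+iy)\ge c\,n_m\cos\frac{\pi\omega}2\ \frac{\sinh(\pi y/2)}{\sinh(\pi/2)} .$$

Evaluating at $iy_*$ and using (15), we find

$$n_m\le C(1+Q_t(0))\le C\big(1+\sqrt{K\ell}\big).$$

With (19), this gives $c\ell\le C\sqrt{K\ell}+C\log\ell$. Hence $K\ge c\ell$ for large $\tau$. ∎
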